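\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\finproof}{\hfill\rule{5pt}{5pt}}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\zz}{\mathfrak z}
\newcommand{\uu}{\mathfrak u}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\HL}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\VV}{\mathbb V}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\tr}{tr}
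\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Imm}{Imm}
\begin{document}

\begin{center}
{\Large\bf Complete Sets of Commuting Charges\\[2mm] From Twisted Half Loop Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\small\bf ABSTRACT}
\centerline{\parbox[t]{5in}{\small
We find all the invariant charges that commute with the quadratic Hamiltonians of a twisted half loop algebra, for $\gl_N$ or any simple Lie algebra and an automorphism of any finite order. They form a maximal Abelian polynomial algebra. We then ask whether these charges label the states of the twisted $\gl_N$ Gaudin magnets. For every twist of order two, arbitrary finite-dimensional irreducible spins and all real positions, they do: each joint eigenspace is a single multiplet of the symmetry algebra. For every order $n\geq3$ there is a magnet for which they fail to do so, whatever the positions.}}

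\section{Introduction}

Two questions lie behind this paper, and both come from the work of Cramp\'e and Young \cite{CY}. The first is physical. The twisted Gaudin magnets of \cite{CY} describe $\gl_N$ spins that interact with one another and with their images under a rotation group of order $n$. For $n=2$ they include the magnet with boundary of \cite{Hik}. They have as many commuting Hamiltonians as sites. One would like to know whether their conserved charges are \emph{complete}, that is, whether they label the states up to the action of the symmetry algebra $\kk$.

The second question is algebraic. The Hamiltonians are residues of a series $b'(u)=\tr B(u)^2$, whose coefficients lie in the enveloping algebra of a twisted half loop algebra. The main algebraic results of \cite{CY}, propositions 2.2 and 2.4 there, say that these coefficients commute. One would like to know all the charges that commute with them.

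Without a twist, both answers are known. The charges are those of Feigin, Frenkel and Reshetikhin \cite{FFR}, and there are no others \cite{R1,IR}. Their completeness was proved by Mukhin, Tarasov and Varchenko for $\gl_N$ \cite{MTV} and by Rybnikov in general \cite{R2}. For the trigonometric model, in which $\kk$ is a Cartan subalgebra, see \cite{IKR}. With a twist, Vicedo and Young constructed higher charges and Bethe vectors \cite{VY,VY2}, and raised the problem of completeness. Lacroix and Vicedo made conjectures on the spectrum \cite{LV}. Panyushev and Yakimova described a Poisson-commutative analogue of the algebra of charges, and posed its quantisation as an open problem \cite{PY}.

We prove the following.
\begin{itemize}
\item For every order $n$, the $\kk$-invariant elements commuting with $b'(u)$ form an Abelian polynomial algebra $\A$. It is generated by the charges of \cite{VY}, suitably normalised, and by the Casimirs of $\kk$. It quantises the algebra of \cite{PY} (proposition \ref{max}).
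\item For $\gl_N$ and $n=2$, so that $\kk$ is $\mathfrak{so}_N$, $\mathfrak{sp}_N$ or $\gl_p\oplus\gl_q$, the charges in $\A$ are complete at all real positions (proposition \ref{simple}).
\item For every $n\geq3$, completeness can fail at all positions (proposition \ref{fail}).
\end{itemize}
The proof of completeness has two parts. The first adapts Rybnikov's method of a nilpotent external field \cite{R2}. It does not cover $\gl_p\oplus\gl_q$ with $p+q$ even, where different multiplets can share an eigenvalue of the higher charges. The second part treats that case by carrying the Schur positivity argument of Lam, Postnikov and Pylyavskyy \cite{LPP} over from dimensions to spectra.

Section \ref{alg} constructs $\A$ and states its maximality. Section \ref{gaudin} applies it to the magnets, first for order two and then for higher order. Some open points are collected in the conclusion, and two proofs are deferred to appendices.

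\section{Twisted half loop algebras and Abelian subalgebras}\label{alg}

\subsection{Notation}

Let $\g$ be a simple complex Lie algebra with its Killing form, or $\gl_N$, $N\geq2$, with the trace form. Write $(\,,)$ for the form and $I_\alpha,I^\alpha$ for dual bases. Let $\sigma$ be an automorphism of order $n$. For $\gl_N$ we take it to be conjugation by a matrix (inner), possibly composed with $x\mapsto-x^t$ (outer). Put $\tau=e^{2\pi i/n}$. Let $\g_r$ be the $\tau^r$-eigenspace of $\sigma$, let $x_{(r)}$ be the component of $x$ in $\g_r$, and let $\kk=\g_0$. The twisted half loop algebra is
\be \HL=\{A(z)\in\g[z]\ |\ \sigma A(z)=A(\tau z)\}.\ee
It is spanned by the coefficients of the currents
\be\label{current} x(u)=\sum_{j\in\Z_n}\frac{\sigma^jx}{u-\tau^{-j}z}=n\sum_{r\geq0}\frac{x_{(r)}z^r}{u^{r+1}},\qquad x\in\g.\ee
For $\gl_N$ these are the entries of the matrix called $B(u)$ in \cite{CY}, or $S(u)$ in the outer case. The series $\tr B(u)^2$ and $\tr S(u)^2$ of that paper are both instances of
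\be b'(u)=\sum_\alpha I_\alpha(u)I^\alpha(u).\ee

\subsection{Higher charges}

We recall the construction of \cite{FFR,VY}, in a normalisation adapted to $b'(u)$. Let $\R$ be the Lie algebra of rational $\g$-valued functions that obey $\sigma A(z)=A(\tau z)$, are regular at $0$ and vanish at $\infty$. For $u\neq0$, let $\R_u$ be the subalgebra with poles only at the points $\tau^ju$. It is spanned by the functions $\partial_u^kx(u)$.

Let $\VV$ be the vacuum module at the critical level over the central extension of $\g((z-u))$, with vacuum $v_0$. Write $x[k]=x(z-u)^k$ and give it weight $-k$. Let $\zz\subset\VV$ be the subspace killed by $\g[[z-u]]$. It contains
$Q=\sum_\alpha I_\alpha[-1]I^\alpha[-1]v_0$.
Choose homogeneous generators $P_a$ of $S(\g)^\g$, of degrees $d_a$, that are eigenvectors of $\sigma$. For $\gl_N$ take $P_a=\tr x^a$, $1\leq a\leq N$. By the Feigin--Frenkel theorem \cite{FF,CM}, there is a vector $S_a\in\zz$ of weight $d_a$ whose PBW symbol is $P_a$ with each $x$ replaced by $x[-1]$.

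The cocycle vanishes on $\R_u$, by the residue theorem. Thus $\VV$ is a free $U(\R_u)$-module generated by $v_0$, and each $X\in\VV$ equals $a_Xv_0$ for a unique $a_X\in U(\R_u)$. Define
\be X(u)=\vartheta\,\iota(a_X).\ee
Here $\iota$ is the antipode, and $\vartheta$ is the automorphism $A\mapsto A+(\eta,A(0))$ of $U(\R)$. The element $\eta$ lies in the centre of $\kk$ and is fixed in the next proof. It is zero for $n\leq2$.

\begin{lemma}\label{charges}
Let $X,X'\in\zz$, with $X$ of weight $d$.
\begin{enumerate}
\item[(i)] $X(u)$ is a polynomial in $u^{-1}$ and the $\partial_u^kx(u)$. It has weight $d$, if these are given weights $1$ and $k+1$. The terms without $u^{-1}$ have the same form as for $n=1$. The part of $S_a(u)$ of degree $d_a$ in the currents is $P_a$ evaluated on the currents.
\item[(ii)] $[X(u),X'(v)]=0$. Also, $X(u)$ commutes with $\kk$, and is fixed by every inner automorphism that commutes with $\sigma$.
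\item[(iii)] $Q(u)-b'(u)$ is a constant multiple of $u^{-2}$.
\end{enumerate}
\end{lemma}
\proof On $\VV$, the function $-\partial_u^kx(u)/k!$ acts as $x[-k-1]$ plus terms $u^{-k-j-1}y[j]$ with $j\geq0$ and $y\in\g$. This gives (i), by induction on the PBW degree.

For $u^n\neq v^n$, place one copy of $\VV$ at $u$ and one at $v$. Their tensor product is a free $U(\R_u+\R_v)$-module generated by $v_0\otimes v_0$. Since $\R_u$ kills $\zz$ at $v$, and conversely, both $a_Xa_{X'}$ and $a_{X'}a_X$ send the generator to $X\otimes X'$. So they are equal. The rest of (ii) follows from the uniqueness of $a_X$, because constants in $\g$ kill $X$ and $v_0$.

Finally, $b'(u)v_0=Q+u^{-1}\gamma[-1]v_0+{\rm const}\cdot u^{-2}v_0$, where
\[\gamma=-\sum_{j=1}^{n-1}\frac1{1-\tau^{-j}}\sum_\alpha[\sigma^jI_\alpha,I^\alpha].\]
The element $\gamma$ is fixed by all form-preserving automorphisms commuting with $\sigma$, so it is central in $\kk$. It vanishes for $n\leq2$. We have $\iota(a_Q)=b'(u)-\gamma(u)/u$ and $\vartheta\,b'(u)=b'(u)+2n\,\eta(u)/u$, up to multiples of $u^{-2}$. Taking $\eta=\gamma/2n$ proves (iii).\finproof

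Expand $X(u)$ in powers of $u^{-1}$, using (\ref{current}). The coefficients lie in $U(\HL)^\kk$. They commute, since by (ii) they do so modulo every power of $z$. Let $\B$ be the algebra that they generate as $X$ runs over $\zz$. Let $\A$ be generated by $\B$ and the centre $Z(\kk)$ of $U(\kk)$. It too is Abelian. Write
\be S_a(u)=\sum_{m\geq0}S_{a,m}u^{-d_a-m}.\ee

\subsection{Maximality}

We regard $S(\HL)$ as the algebra of polynomial functions of a series $y(w)=\sum_{r\geq0}y_rw^r$ with $y_r\in\g_{-r}$. The element $xz^r$ is the function $(x,y_r)$. Define $P_{a,m}$ by $P_a(y(w))=\sum_mP_{a,m}w^m$.

\begin{proposition}\label{max}
The algebra $\A$ is the centraliser in $U(\HL)^\kk$ of the coefficients of $b'(u)$. In particular it is a maximal Abelian subalgebra of $U(\HL)^\kk$. It is freely generated by free generators of $Z(\kk)$ together with those $S_{a,m}$, $m>0$, for which $P_{a,m}\neq0$. Its associated graded algebra is the Poisson-commutative algebra $\mathcal Z(\widehat\g^{\,\sigma},[0])$ of \cite{PY}.
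\end{proposition}
\proof See appendix \ref{AppA}.\finproof

\section{Gaudin models}\label{gaudin}

\subsection{The magnets}

From now on $\g=\gl_N$, and $\sigma$ is one of the twists of \cite{CY}: inner of order $n$, or outer of order two. Choose nonzero numbers $z_1,\dots,z_L$ with distinct $n$-th powers, and finite-dimensional irreducible $\g$-modules $V_1,\dots,V_L$. The space of states is
\be V=V_1(z_1)\otimes\dots\otimes V_L(z_L),\ee
where $A\in\HL$ acts on $V_i(z_i)$ as $A(z_i)$. We shall also use an auxiliary site $W_0(0)$, a finite-dimensional irreducible $\kk$-module on which $A$ acts as $A(0)$.

The algebra $\A$ acts on each multiplicity space $\Hom_\kk(W,W_0(0)\otimes V)$, where $W$ is an irreducible $\kk$-module. Its image there is that of $\B$. We say that the spectrum is \emph{simple} if the action is diagonalisable with one-dimensional joint eigenspaces.

An automorphism $A\mapsto A+c\tr A(z_0)$ of $U(\HL)$ changes $b'(u)$ by central elements only. By proposition \ref{max} it preserves $\A$. So we may tensor any site with a multiple of the trace, and we assume that the $V_i$ are polynomial representations.

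By lemma \ref{charges}(i), the coefficient of $(u-z_i)^{-a}$ in $S_a(u)$ is a Casimir of the $i$-th site, with symbol $P_a$. Hence
\be\label{sites}\mbox{a joint eigenvalue of $\B$ determines the modules $V_1,\dots,V_L$.}\ee

\subsection{Inner-twisted magnets and Verma modules}

Let $\sigma$ be inner, say $\sigma E_{ij}=\tau^{\epsilon_j-\epsilon_i}E_{ij}$ with integers $0\leq\epsilon_1\leq\dots\leq\epsilon_N<n$. Then $\kk$ is block diagonal. Let $\pp$ be the block upper triangular subalgebra and $\uu_-$ the strictly block lower triangular one. Let $\nn_-$ be the strictly lower triangular matrices, and let $\rho,\rho_\kk$ be the Weyl vectors of $\g,\kk$.

We use shifted labels. Thus $W_\theta$ is the irreducible $\kk$-module of highest weight $\theta-\rho_\kk$, while $M(\theta)$ and $M_\pp(\theta)$ are the Verma and parabolic Verma modules of highest weight $\theta-\rho$.

Let $\G\subset U(\g[t])$ be the algebra $\B$ for $n=1$. For $M$ in category $\mathcal O$, it acts on $M\otimes V$, with $M$ placed at $t=0$ and $V_i$ at $t=z_i^n$. It commutes with $\g$, so it acts on
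\be C_\lambda(M)=\big((M\otimes V)/\nn_-(M\otimes V)\big)_{\lambda-\rho}.\ee
The next lemma is a parabolic version of the usual relation between the trigonometric and rational models; compare \cite{IKR}.

\begin{lemma}\label{untwist}
There is an isomorphism $\Hom_\kk(W_\lambda,W_\theta(0)\otimes V)\cong C_\lambda(M_\pp(\theta))$ that identifies the images of $\B$ and $\G$. A joint eigenvalue of $\B$ on this space determines the entries of $\theta$, and those of $\lambda$, up to order.
\end{lemma}
\proof Put $t=z^n$, $\epsilon={\rm diag}(\epsilon_i)$ and $\tilde A=z^\epsilon Az^{-\epsilon}$. Let $\R^+$ be the Lie algebra of rational functions of $t$ with a pole only at $u^n$ and with value at infinity in $\uu_-$. It has two subalgebras complementary to the constants $\uu_-$. One is the untwisted $\R_{u^n}$. The other is $\tilde\R=\{\tilde A\,|\,A\in\R_u\}$, which is defined by the condition $\tilde A(0)\in\pp$.

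The vacuum module at $t=u^n$ is $U(\R^+)/U(\R^+)\uu_-$. Write $X=a_Xv_0=\tilde a_Xv_0$, with $a_X\in U(\R_{u^n})$ and $\tilde a_X\in U(\tilde\R)$. Then
\be\label{congr}\iota(a_X)-\iota(\tilde a_X)\in\uu_-U(\R^+).\ee
If $M$ is induced from an irreducible $\pp$-module $W'$, the $\uu_-$-coinvariants of $M\otimes V$ are $W'\otimes V$. By (\ref{congr}), the untwisted charge attached to $X\in\zz$ acts on them as $\iota(\tilde a_X)$.

Now compare $\tilde\R$ with $\R_u$. Their actions on $V$ are conjugate under $\bigotimes_iz_i^\epsilon$, which commutes with $\kk$. The change of coordinate and conjugation by $z^\epsilon$ identify the vacuum modules at $z=u$ and $t=u^n$, and carry $\zz$ onto $\zz$. Under this identification $A$ acts as $\tilde A$ plus a fixed multiple of ${\rm res}_{z=u}\,\kappa(\epsilon,A)\,dz/z$, where $\kappa$ is the Killing form. By the residue theorem this term is a fixed multiple of $\kappa(\epsilon,A(0))$, which is a character of $\kk$.

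It follows that there is a fixed character $c$ of $\kk$ with the following property. The twisted charges at $u$ on $W_\theta(0)\otimes V$ are the untwisted charges at $u^n$ on the coinvariants, with $W'=W_\theta\otimes\CC_c$. The two families are matched by a bijection of $\zz$ that does not depend on the modules.

To find $c$, take $V$ trivial. The vector $Q$ is matched with $(dt/dz)^2Q$ plus a multiple of $v_0$. By lemma \ref{charges}(iii), the Casimir of $\kk$ on $W_\theta$ and the Casimir of $\g$ on $M$ therefore differ by a constant. That is,
$(\theta,\theta)-(\theta-\rho_\kk+c+\rho,\theta-\rho_\kk+c+\rho)$ is independent of $\theta$. So $c=\rho_\kk-\rho$ and $M=M_\pp(\theta)$. Passing to coinvariants under $\nn_-\cap\kk$ gives the isomorphism.

Finally, the leading terms of the untwisted $S_a(t)$ at $0$ and at $\infty$ generate the centre of $U(\g)$, acting on $M$ and on $M\otimes V$ respectively. Their eigenvalues determine $\theta$ and $\lambda$ up to order.\finproof

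For a finite-dimensional $\G$-module $C$, let $[C]$ be its class in the Grothendieck group. This is the list of its joint eigenvalues, counted with algebraic multiplicity. Put $\xi(\theta,\lambda)=[C_\lambda(M(\theta))]$.

\begin{lemma}\label{classes}
\begin{enumerate}
\item[(i)] $[C_\lambda(M_\pp(\theta))]=\sum_w{\rm sgn}(w)\,\xi(w\theta,\lambda)$, summed over the Weyl group of $\kk$, whenever $W_\theta$ and $W_\lambda$ are finite-dimensional.
\item[(ii)] $\xi(w\theta,w\lambda)=\xi(\theta,\lambda)$ for every permutation $w$.
\item[(iii)] If $\lambda$ is non-increasing with integer differences, the functor $C_\lambda$ is exact.
\end{enumerate}
\end{lemma}
\proof The weight spaces of $M\otimes V$ are finite-dimensional $\G$-modules. Let $\chi_\lambda(M)$ be the coefficient of $e^\lambda$ in
\[e^\rho\prod_{\alpha>0}(1-e^{-\alpha})\sum_\mu[(M\otimes V)_\mu]\,e^\mu.\]
It is additive in $M$. For $M=M(\theta)$ it equals $\xi(\theta,\lambda)$, since $M\otimes V$ is free over $U(\nn_-)$. For $M=M_\pp(\theta)$ it equals $[C_\lambda(M)]$, by freeness over $U(\uu_-)$ and the Weyl character formula for $\kk$. Expanding $M_\pp(\theta)$ in Verma modules gives (i).

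For (ii), let $s$ be the transposition $(i,i+1)$, and fix $\mu=\lambda-\theta$. Then $C_\lambda(M(\theta))$ is the weight space $V_\mu$, and $\G$ acts on it by matrices polynomial in $\theta$. Classes are determined by traces. So we may assume that $\theta_i-\theta_{i+1}$ is a large positive integer. The module $M=M(\theta)/M(s\theta)$ is then integrable for the $i$-th $\mathfrak{sl}_2$, whence $\chi_{s\lambda}(M)=-\chi_\lambda(M)$. Also $\xi(s\theta,\lambda)=\xi(\theta,s\lambda)=0$, since $\lambda-s\theta$ and $s\lambda-\theta$ are not weights of $V$. Hence $\xi(\theta,\lambda)=\xi(s\theta,s\lambda)$.

For (iii), as in \cite{AS}, the space $C_\lambda(M)$ is dual to $\Hom_\g(M(\lambda),(M\otimes V)^\vee)$, and $M(\lambda)$ is projective in $\mathcal O$.\finproof

Introduce commuting variables $Y_{s,t}$, indexed by pairs of numbers. By (ii), we may define a linear map $\Phi$ on polynomials of degree $N$ by
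$\Phi(\prod_iY_{\theta_i,\lambda_i})=\xi(\theta,\lambda)$.
The two lemmas then express the spectrum as a product of determinants:
\be\label{det}
\big[\Hom_\kk(W_\lambda,W_\theta(0)\otimes V)\big]=\Phi\Big(\prod_{{\rm blocks}\ b}\det\big(Y_{\theta_i,\lambda_j}\big)_{i,j\in b}\Big).\ee
The map $\Phi$ does not depend on the block sizes. This allows us to compare different magnets.

\subsection{Twists of order two}

\begin{proposition}\label{cyclic}
Let $n=2$, and let the $z_i$ be complex. Then $\B$ has a cyclic vector in $\Hom_\kk(W,W_0(0)\otimes V)$ in each of the following cases.
\begin{enumerate}
\item[(1)] $\sigma$ is outer and $W_0$ is trivial.
\item[(2)] $\sigma$ is inner, $N$ is odd and $W_0$ is trivial.
\item[(3)] $\kk=\gl_p\oplus\gl_p$, the module $W_0=W_\theta$ is polynomial, $W=W_\lambda$, and both labels interlace:
$\theta_1\geq\theta_{p+1}\geq\theta_2\geq\theta_{p+2}\geq\dots\geq\theta_{2p}$, and likewise for $\lambda$.
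\end{enumerate}
\end{proposition}
\proof See appendix \ref{AppB}.\finproof

We can now prove our main result on the magnets.

\begin{proposition}\label{simple}
Let $\sigma$ be any twist of order two, and let the $z_i$ be real. Then $\A$ has simple spectrum on every multiplicity space $\Hom_\kk(W,V)$. Equivalently, $V$ is the direct sum of the joint eigenspaces of $\A$, and each of them is an irreducible $\kk$-module.
\end{proposition}
\proof We may choose $\sigma$ to commute with Hermitian conjugation. The antilinear anti-involution $xz^r\mapsto x^\dagger z^r$ of $U(\HL)$ preserves $\kk$ and fixes the coefficients of $b'(u)$. By proposition \ref{max} it preserves $\A$. If $W_0$ has real highest weight, this anti-involution is the adjoint for a positive definite form on $W_0(0)\otimes V$. So $\A$ acts by commuting normal operators and is diagonalisable. A diagonalisable algebra with a cyclic vector has simple spectrum. This settles all the cases of proposition \ref{cyclic}.

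There remains $\kk=\gl_p\oplus\gl_q$ with $N=p+q$ even. The trivial module is $W_\theta$ with $\theta=\rho_\kk$, and all the entries of $\theta$ are congruent modulo $\Z$. If $W_\lambda$ occurs in $V$, the same holds for $\lambda$. We are free to add a common real constant to all entries of $\theta$ and $\lambda$, by tensoring the origin with a multiple of the trace.

Let $\theta^*,\lambda^*$ be the non-increasing rearrangements of $\theta,\lambda$. Let $\Delta_{I,J}$ denote the minors of the $N\times N$ matrix $(Y_{\theta^*_i,\lambda^*_j})$. By (\ref{det}), the class of our multiplicity space is $\Phi(\Delta_{I,J}\Delta_{\bar I,\bar J})$, for some subsets $I,J$ of size $p$ with complements $\bar I,\bar J$.

Consider the Kazhdan--Lusztig immanants
\be\label{imm}\Imm_w=\sum_{v\in S_N}(-1)^{\ell(v)-\ell(w)}P_{w_0v,w_0w}(1)\prod_iY_{\theta^*_i,\lambda^*_{v(i)}},\ee
where $P$ now denotes a Kazhdan--Lusztig polynomial and $w_0$ is the longest permutation. The $321$-avoiding permutations $w$ correspond to the non-crossing perfect matchings of $\{1,\dots,2N\}$. A theorem of Rhoades and Skandera \cite{RS}, in the form given in \cite[section 2]{LPP}, states that
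\be\label{RS}\Delta_{I,J}\Delta_{\bar I,\bar J}=\sum_{w\in\Theta(I,J)}\Imm_w.\ee
Here $\Theta(I,J)$ consists of those $321$-avoiding $w$ whose matching joins each point of the set $J\cup\{2N+1-i\,|\,i\notin I\}$ to a point outside it. Let $O$ be the set of odd indices. For $I=J=O$ the set just described consists of the odd numbers, so $\Theta(O,O)$ contains every $321$-avoiding permutation.

Each $\Phi(\Imm_w)$ is the class of an actual $\G$-module. We see this by Haiman's argument \cite{Hai}. The monomial in (\ref{imm}) is sent by $\Phi$ to $\xi(v\theta^*,\lambda^*)$. By the Kazhdan--Lusztig character formula, followed by translation to a wall \cite[chapters 7 and 8]{Hum}, the combination
\[\sum_v(-1)^{\ell(v)-\ell(w)}P_{w_0v,w_0w}(1)\,[M(v\theta^*)]\]
is the class of a module $M_w$ in $\mathcal O$, which is simple or zero. Lemma \ref{classes}(iii) then gives $\Phi(\Imm_w)=[C_{\lambda^*}(M_w)]$. It now follows from (\ref{RS}) that, eigenvalue by eigenvalue,
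\be\label{ineq}\Phi(\Delta_{I,J}\Delta_{\bar I,\bar J})\ \leq\ \Phi(\Delta_{O,O}\Delta_{\bar O,\bar O}).\ee

No number occurs more than twice in $\theta^*$. So its odd-numbered entries decrease strictly, as do its even-numbered ones, and the same is true of $\lambda^*$. By (\ref{det}), the right side of (\ref{ineq}) is therefore the class of a multiplicity space for $\gl_{N/2}\oplus\gl_{N/2}$, with interlacing labels. We choose the common constant so that the module at the origin is polynomial. This is case (3) of proposition \ref{cyclic}, for which the spectrum was shown above to be simple. So no eigenvalue is repeated on the right of (\ref{ineq}), and hence none is repeated on the left.\finproof

\noindent\textbf{Examples:}
\begin{itemize}
\item The proposition applies to the BC-type Hamiltonians $H_k^{(2)}$ and the outer-twisted Hamiltonians $H_k^\eta$ of \cite{CY}, with arbitrary spins. Each extends to a complete set of charges. Since simplicity of the spectrum is a Zariski open condition, this also holds at generic complex positions.
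\item For $L=1$ we obtain an orthogonal decomposition of any finite-dimensional irreducible $\gl_N$-module into irreducible modules over $\mathfrak{so}_N$, $\mathfrak{sp}_N$ or $\gl_p\oplus\gl_q$. The summands are distinguished by commuting elements of $U(\gl_N)^\kk$. This approach to branching multiplicities was suggested in \cite{VY}.
\end{itemize}

\subsection{Twists of higher order}

The restriction to order two cannot be removed, even by making the positions generic.

\begin{proposition}\label{fail}
Let $n\geq3$ and $N=9$. Let $\sigma$ be conjugation by a diagonal matrix with entries $1,\tau,\tau^2$, each repeated three times, so that $\kk=\gl_3\oplus\gl_3\oplus\gl_3$. Take $L=12$ sites, each carrying $\CC^9$. Let $W$ have highest weight $(2,1,0\,|\,2,1,0\,|\,3,2,1)$. Then the spectrum of $\A$ on $\Hom_\kk(W,V)$ is not simple for any choice of positions.
\end{proposition}
\proof Here $\theta=\rho_\kk$ equals $(1,0,-1)$ in each block. Consider the $3\times6$ matrix $(Y_{s,t})$ with $-1\leq s\leq1$ and $-1\leq t\leq4$, and number its columns from $1$ to $6$. Let $[ijk]$ be its maximal minors, $i<j<k$. In (\ref{det}), the minor $[ijk]$ is the factor belonging to a block of highest weight $(k-3,j-2,i-1)$. So $W$ corresponds to $[135]^2[246]$. We have the identity
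\begin{align*}
[135]^2[246]={}&2\,[123][156][345]+[125][134][356]+[136][145][235]\\
&+[135]\big([123][456]+[156][234]+[126][345]\big).
\end{align*}
To check it, use $GL_3$-covariance to make columns $1,3,5$ the identity matrix. The right side then expands to the determinant of columns $2,4,6$.

By (\ref{det}), $\Phi$ sends each product of three minors on the right to the class of a multiplicity space. The first product belongs to the module $W'$ of highest weight $(0,0,0\,|\,3,3,0\,|\,2,2,2)$. This module is polynomial of degree $12$, so it occurs in $V$. Each eigenvalue on $\Hom_\kk(W',V)$ therefore occurs at least twice on $\Hom_\kk(W,V)$.\finproof

\section{Conclusion}

We have identified the largest Abelian algebra of invariant charges containing the quadratic series of \cite{CY}. For $\gl_N$, these charges are complete for every twist of order two at real positions, and there is a counterexample for each higher order.

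Several points are left open. Proposition \ref{max} holds for all simple Lie algebras, but we have proved completeness only for $\gl_N$. For inner twists with $N$ even, we do not claim that there is a cyclic vector at every complex choice of positions. We have not shown that the eigenvectors are Bethe vectors, nor addressed the description of their eigenvalues by opers conjectured in \cite{LV}. Finally, \cite{PY} also asks for the quantisation of a second Poisson algebra, $\mathcal Z(\widehat\g^{\,\sigma},t)$, which we have not considered.

\appendix
\section{Proof of proposition \ref{max}}\label{AppA}

As in the untwisted case \cite{R1,IR}, we compute a Poisson centraliser. The series $y(w)$ form a Lie algebra. Let $\mathcal Z\subset S(\HL)$ be the algebra of polynomial functions invariant under its adjoint action. This is the algebra $\mathcal Z(\widehat\g^{\,\sigma},[0])$. We use the following theorem of Panyushev and Yakimova \cite[section 2]{PY}:
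\begin{quote}
$\mathcal Z$ is freely generated by free generators of $S(\kk)^\kk$, evaluated on $y_0$, together with the nonzero $P_{a,m}$ with $m>0$.
\end{quote}
It is stated there for semisimple $\g$. For $\gl_N$, apply it to $\mathfrak{sl}_N$ and adjoin the coefficients of $\tr y(w)$.

Let $\mathcal C$ be the centraliser of $b'(u)$ in $U(\HL)^\kk$, and let $\A_0$ be the algebra generated by the elements listed in the proposition. By lemma \ref{charges}, we have $\A_0\subset\A\subset\mathcal C$. Moreover $S_{a,m}$ has symbol $n^{d_a}P_{a,m}$ whenever this is nonzero. Hence $\mathcal Z\subset\gr\A_0$. It is enough to show that $\gr\mathcal C\subset\mathcal Z$. For then all three algebras have associated graded algebra $\mathcal Z$, so they coincide, and the listed generators are free.

Let $\psi$ be the symbol of an element of $\mathcal C$. It is $\kk$-invariant and depends on finitely many variables $y_0,\dots,y_r$. Choose a multiple $m\geq r$ of $n$. Then $\psi$ Poisson-commutes with the coefficient $h_m$ of $w^m$ in $\frac12(y,y)$.

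Identify $z$ with $w^{-1}$. The gradient of $h_m$ is the part of $w^{-m}y$ in degrees $\leq0$. Since $w^{-m}y$ commutes with $y$, the Hamiltonian vector field of $h_m$ is, up to sign,
\be y\ \longmapsto\ \Big[\sum_{j\geq1}y_{m+j}w^j,\ y\Big].\ee
The derivative of $\psi$ along this field vanishes. It is linear in the variables $y_{m+j}\in\g_{-j}$, with coefficients depending only on $y_0,\dots,y_r$. Each coefficient must therefore vanish. Thus $\psi$ is invariant under $\g_{-j}w^j$ for all $j\geq1$. It is also invariant under $\kk$, so $\psi\in\mathcal Z$.\finproof

\section{Proof of proposition \ref{cyclic}}\label{AppB}

We follow the plan of \cite{R2}: switch on a regular nilpotent field at infinity, find a cyclic vector, and pass to a top graded piece. In general $\g_1$ contains no regular nilpotent element, so our field depends on $z$ and is accompanied by a Fock space. Following \cite{MTV}, we replace the spins by modules of symmetric tensors. These also allow a site at the origin.

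\subsection{Normal forms}

Write $i'=N+1-i$. In a suitable basis $e_1,\dots,e_N$, the twist takes one of the following forms. To each we attach a set $D$ of indices.
\begin{enumerate}
\item[(a)] $\kk=\mathfrak{so}_N$. Here $\sigma E_{ij}=-E_{j'i'}$, and $D$ is empty.
\item[(b)] $\kk=\mathfrak{sp}_N$, $N=2m$. Here $\sigma E_{ij}=-\varepsilon_i\varepsilon_jE_{j'i'}$, with $\varepsilon_i=1$ for $i\leq m$ and $\varepsilon_i=-1$ otherwise, and $D=\{m\}$.
\item[(c)] $\kk=\gl_p\oplus\gl_q$, $p\geq q$. Here $\sigma$ is conjugation by the diagonal matrix with $-1$ in positions $2,4,\dots,2q$ and $1$ elsewhere, and $D=\{2q+1,\dots,N-1\}$.
\end{enumerate}
Let $\nn$ be the strictly upper triangular matrices and $\mathfrak b_-$ the lower triangular ones. The \emph{height} of $E_{ij}$ is $j-i$. This grading is defined by a diagonal element $\rho^\vee$ of $\kk$. Put
\be f_0=\sum_{i\in D}E_{i+1,i}\in\g_0,\qquad f_1=\sum_{i\notin D}E_{i+1,i}\in\g_1,\qquad\varphi(z)=f_1+zf_0.\ee
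For $r,j\geq0$, the polynomial $z^r\varphi(z)^j$ lies in $\HL$ if $r$ is odd in the outer cases, and if $r+j$ is even in the inner case. Let $\mathfrak a\subset\HL$ be the span of these elements.

\subsection{The spins}

Let $k_i$ be the degree of the polynomial representation $V_i$, and let $k_0$ be that of $W_0$. For $i\geq1$, put $s=z-z_i$. Let $\W_i$ be the space of symmetric tensors in $(\CC^N[s])^{\otimes k_i}$, modulo the action of the symmetric polynomials of positive degree in the $k_i$ copies of $s$. This is a finite-dimensional graded $\g[s]$-module. By the Cauchy formula, $V_i$ occurs in one of its graded pieces.

In cases (1) and (2), let $\W_0=\CC$. In case (3), define $\W_0$ in the same way from the $\HL$-module spanned by the $e_iz^r$ with $r\equiv i-1\bmod2$, using symmetric polynomials in the copies of $z^2$.

By the Cauchy formula again, the polynomial $\kk$-module with partitions $(\alpha,\beta)$, of total size $k_0$, occurs in these symmetric tensors with graded multiplicity $s_\alpha(1,x^2,x^4,\dots)s_\beta(x,x^3,\dots)$. Its lowest occurrence survives in the quotient $\W_0$. If $\nu=(\alpha_1,\beta_1,\alpha_2,\beta_2,\dots)$ is its highest weight in the present basis, that occurrence has degree
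\be\label{lowest}\sum_j(j-1)\nu_j.\ee

Put $\W=\W_0\otimes\dots\otimes\W_L$. Both $\HL$ and $\R_u$, for generic $u$, act on it by Taylor expansion. Let $v\in\W$ be the tensor product of all copies of $e_1$. We claim that
\be\label{Wcyc}\W=U(\mathfrak a)v.\ee

We may truncate all series at a sufficiently high order. Let $R_i$ be the image of $\mathfrak a$ in the matrix-valued jets at the $i$-th point. For $i\geq1$ it is the commutative algebra generated by $s$ and $\varphi$, since $z$ is invertible there and $z^2$ is a local coordinate. Every subdiagonal entry of $\varphi$ is invertible at $z_i$, so $R_ie_1$ is the whole truncated module $\CC^N[s]$. In case (3) we have $\varphi=f_1$, and $R_0$ is likewise a commutative algebra that generates the module at the origin from $e_1$.

Since $\mathfrak a$ is a $\CC[z^2]$-module, it maps onto $\prod_iR_i$ by the Chinese remainder theorem. Finally, the symmetric tensors in $R_i^{\otimes k_i}$ are generated as an algebra by the sums $a^{(1)}+\dots+a^{(k_i)}$, $a\in R_i$. This proves (\ref{Wcyc}).

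\subsection{The field at infinity}

Let $\mathfrak v$ be the quotient of $\g_1\cap\mathfrak b_-$ by its elements that commute with $f_0$. Write $\bar y$ for the class of $y$, and put $F=S(\mathfrak v)$. For $x\in\g_1\cap\nn$, define a derivation of $F$ by $\partial_x\bar y=\tr(f_0[x,y])$.

An element $A\in\R$ has an expansion $A_1z^{-1}+A_2z^{-2}+\cdots$, with $A_1\in\g_1$ and $A_2\in\g_0$. Write $A_1=x+y$ with $x\in\nn$ and $y\in\mathfrak b_-$, and let $A$ act on $F$ by
\be \tr(f_1x)+\partial_x+\bar y+\tr(f_0A_2).\ee
This is a representation, because $\tr(f_0\,\cdot\,)$ vanishes on $\mathfrak b_-$ and on $[\nn,\nn]$.

Write $\varphi(u)^j=\sum_l\varphi_{j,l}u^l$. We claim that
\be\label{span}\mbox{the classes of the components $(\varphi_{j,l})_{(1)}$, $0\leq j<N$, span $\mathfrak v$.}\ee
In case (a), $\mathfrak v=0$.

In case (b), the condition $\sigma y=-y$ shows that $y\in\g_1\cap\mathfrak b_-$ commutes with $f_0$ exactly when $y_{m+1+j,m+1}=0$ for $1\leq j<m$. Among these entries, $\varphi_{j,0}=f_1^j\in\g_1$ has only the $j$-th one nonzero.

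In case (c), $\mathfrak v$ has as a basis the classes of the $E_{ik}$ with $k\in\{2,4,\dots,2q\}$ and $2q+1\leq i<N$. The other matrix units in $\g_1\cap\mathfrak b_-$ have class zero. Now $\varphi_{j,l}$ is the sum of the $E_{k+j,k}$ for which exactly $l$ of the indices $k,\dots,k+j-1$ lie in $D$. Taking $j=i-k$ and $l=i-2q-1$ gives the class of $E_{ik}$. This proves (\ref{span}).

\subsection{A cyclic vector in the presence of the field}

Put $\E=F\otimes\W$. The operators $X(u)$, $X\in\zz$, act on $\E$ as rational functions of $u$. Their Laurent coefficients at infinity generate an algebra $\B_\varphi$, which is Abelian by lemma \ref{charges}(ii). We show that
\be\label{Ecyc}\E=\B_\varphi(1\otimes v).\ee

Grade $\E$ in two ways. The \emph{level} is minus the height, on both $F$ and $\W$. The \emph{degree} is the polynomial degree in $F$. Order the pairs (level, degree) lexicographically. The pairs that occur form a well-ordered set.

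Near $z=\infty$ we have $x(u)=-2x_{(1)}z^{-1}-2ux_{(0)}z^{-2}+\cdots$. Hence the current acts on $\E$ as $x'(u)+x''(u)$, where
\[
\begin{array}{lll}
x'(u)=x(u)|_\W-2\,\overline{x_{(1)}},\quad& x''(u)=0,&\quad x\in\mathfrak b_-,\\[1mm]
x'(u)=x(u)|_\W,& x''(u)=-2\tr(\varphi(u)x)-2\partial_{x_{(1)}},&\quad x\in\nn.
\end{array}
\]
If $x$ has height $j$, then $x'$ changes the level by $-j$ and $x''$ changes it by $1-j$.

Since $S_a(u)$ commutes with $\rho^\vee$, we may take each of its monomials to have total height zero. A monomial therefore raises the level by the number of factors $x''$ in it. These factors cannot make up the whole of a non-constant monomial, as they all have positive height. So $S_a(u)$ raises the level by at most $a-1$. This bound is attained only by the terms of $P_a$ with exactly one factor $x'$. Their sum is
\be\label{lead} a(-2)^{a-1}\big(\varphi(u)^{a-1}\big)'(u)+\mbox{terms containing at least one $\partial_x$}.\ee

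Put $j=a-1$. In a term of (\ref{lead}) that contains some $\partial_x$, the factor $x'$ either acts on $\W$ or is a multiplication in $F$. In the first case the term lowers the degree. In the second it is polynomial in $u$ and does not raise the degree. We read off the leading components of the Laurent coefficients of $S_a(u)$, up to nonzero constants.
\begin{itemize}
\item If $z^r\varphi(z)^j\in\mathfrak a$, the coefficient of $u^{-r-1}$ is the action of this element on $\W$, of bidegree $(j,0)$, plus terms of smaller bidegree.
\item For $l\geq0$, the coefficient of $u^l$ is multiplication by the class of $(\varphi_{j,l})_{(1)}$, of bidegree $(j,1)$, plus terms of smaller bidegree.
\end{itemize}
By (\ref{Wcyc}) and (\ref{span}), these leading components generate $\E$ from $1\otimes v$. Induction on the bidegree gives (\ref{Ecyc}).

\subsection{Removing the field}

Choose a diagonal $h\in\kk$ with $h_i-h_{i+1}=2$ for $i\in D$, and $h_i-h_{i+1}=1$ otherwise. Define a further grading $T$ on $\E$. On $\W$, it is the total degree in the local coordinates minus the eigenvalue of $h$. On $F$, the class of an element of $h$-weight $\beta\leq0$ has $T=1-\beta$. The grading $T$ is bounded below and has finite-dimensional pieces.

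Let $x$ have $h$-weight $\beta$. The action of $x(u)$ on $F$ raises $T$ by $1-\beta$ or $2-\beta$. Its action on $\W$ raises $T$ by at least $-\beta$. The part that raises $T$ by exactly $-\beta$ is the action on $\gr\W$, where $\gr$ refers to the degrees in the local coordinates. This $\gr\W$ is a direct sum of evaluation modules
\be\label{piece}W_0'(0)\otimes V_1'(z_1)\otimes\dots\otimes V_L'(z_L).\ee
Since $X(u)$ commutes with $h$, the algebra $\B_\varphi$ never lowers $T$. On the associated graded space $F\otimes\gr\W$ it acts through $\B$, on the second factor.

Let $C=\Hom_\kk(W,W_0(0)\otimes V)$, which we may assume to be nonzero. Let $\Xi$ be the set of joint eigenvalues of $\B$ on $C$. Embed $C$ in $1\otimes\gr\W$ as follows. Take $W_0$ and each $V_i$ in the lowest degree in which it occurs, and evaluate homomorphisms on the highest weight vector of $W$. Then $C$ is a direct summand, as a $\B$-module, of the piece of some degree $T_0$. We claim that
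\be\label{sep}\mbox{no member of $\Xi$ occurs in degree $T<T_0$.}\ee

Granting this, consider the finite-dimensional quotient $\E/\E_{>T_0}$. It is cyclic, by (\ref{Ecyc}). The sum of its generalised eigenspaces for $\Xi$ is a direct summand, and so is also cyclic. By (\ref{sep}), this sum lies in the piece of degree $T_0$. It therefore has $C$ as a direct summand, and $C$ is cyclic.

To prove (\ref{sep}), suppose that a member of $\Xi$ occurs in the $W'$-isotypic part of a summand (\ref{piece}). By (\ref{sites}), $V_i'=V_i$ for all $i$. Also $T\geq0$ on $F$, and the largest eigenvalue of $h$ on $W'$ is attained on the highest weight vector. So it is enough to check two things: that the highest weight of $W'$ takes a value on $h$ no larger than that of $W$, and that $W_0'$ occurs in $\W_0$ in no lower degree than $W_0$.

\emph{Case (1).} Let $K$ be $O_N$ or $Sp_N$. The elements $S_{a,0}\in U(\kk)$ are $K$-invariant. For even $a$ their symbols are multiples of $\tr x^a$, so they generate $U(\kk)^K$. Hence $W'=W$, except that for $\mathfrak{so}_{2m}$ the last entry of the highest weight may change sign. A reflection in $O_N$ commutes with $\B$ and interchanges these two multiplicity spaces. We may therefore assume that the last entry is non-negative for $W$, which gives the larger value on $h$.

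\emph{Case (2).} By lemma \ref{untwist}, the shifted labels of $W$ and $W'$ agree up to order. As $p-q$ is odd, the entries in one block are integers and those in the other are half-odd integers. So $W'=W$.

\emph{Case (3).} By lemma \ref{untwist}, the shifted labels of $W'$ and $W_0'$ are rearrangements of $\lambda$ and $\theta$. In the basis (c), interlacing means that $\lambda$ and $\theta$ are non-increasing. Among all rearrangements, $\lambda$ therefore takes the largest value on $h$. Likewise $\theta$ gives the smallest value of the degree (\ref{lowest}), in which $\nu=\theta-\rho_\kk$.

This proves (\ref{sep}), and with it the proposition.\finproof

\end{document}
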